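\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{P^{\rm in}}
\newcommand{\Pout}{P^{\rm out}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

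\begin{document}

\begin{center}
{\Large\bf Existence of data-sparse approximants to the inverse of BEM matrices:
the hyper-singular Helmholtz operator at high frequency}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Galerkin matrices of the hyper-singular integral operator of the Helmholtz equation with wavenumber $k$, on meshes with a fixed number of elements per wavelength. For every polygon and polynomial degree of order $\log k$, we show that the inverse of the $N\times N$ system matrix can be stored and applied to accuracy $\eps$ with $O(N\log^C(N/\eps))$ numbers and operations. The angles are arbitrary, and the polygon may be non-convex and trapping. The only stability assumption is a polynomial bound on the inverse, and outside a thin set of wavenumbers invertibility suffices. For every polyhedron we obtain the bound $N^{4/3}$, up to logarithms, at most wavenumbers.
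\end{abstract}

\section{Introduction}

The boundary element method (BEM) produces dense matrices, and a fast direct solver needs a representation of their inverses by far fewer than $N^2$ numbers. For non-oscillatory problems, $\HH$-matrices provide one. This was proved for finite elements by Bebendorf and Hackbusch \cite{BH03}, and for the simple-layer and hyper-singular operators of the Laplacian by Faustmann, Melenk, and Praetorius \cite{FMP16,FMP17}. The proofs rest on Caccioppoli inequalities, by which distant regions interact through few degrees of freedom.

For the Helmholtz equation in $\R^d$ with $N\approx k^{d-1}$ unknowns, this mechanism is absent: the ranks of the far field grow like a power of $k$, \cite{EZ18}. The system matrix itself still has log-linear representations, by multipole expansions \cite{Rok90}, directional $\HH^2$-matrices \cite{BM17}, or butterflies \cite{BBM17}. The question is whether its inverse has one too, although the inverse contains arbitrarily long sequences of reflections and diffractions. Log-linear storage has been observed with butterfly-based solvers, \cite{GLHM17,LGM17}, but without proof, and the survey \cite[Sec.~1]{MO25} describes this regime as far less well understood.

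We answer the question positively for all polygons (Theorem~\ref{th:polygon}). As in \cite{FMP17}, we approximate the inverse of the Galerkin matrix itself, to arbitrary accuracy. The hyper-singular equation contains the interior Neumann problem, so closed cavities without absorption are included. For all polyhedra and most wavenumbers we prove the bound $N^{4/3}$ up to logarithms (Theorem~\ref{th:polyhedron}).

Earlier bounds concern special geometries or special data. Log-linear complexity is known for elongated scatterers, \cite{MR07}, and complexity $k^{4/3}$ is derived for smooth convex curves in \cite{GHMA26}. Hybrid methods such as \cite{CL07} treat a single incident plane wave rather than the solution operator. For general geometries, blockwise low-rank formats give $N^2$ at worst. The best general bound known to us is $N^{3/2}$ up to logarithms, which follows by combining a fast matrix-vector product with the block Krylov factorization of \cite{EGGSV07} (cf.\ Lemma~\ref{lem:krylov}).

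Section~\ref{sec:main} states the results. In Section~\ref{sec:potential} we show that, up to a perturbation of polylogarithmic rank, the Galerkin system is equivalent to an explicit wave version of the billiard map. Section~\ref{sec:schur} is the core of the paper. There we follow wave packets through about $k^{1/3}$ reflections and thereby eliminate all but about $k^{2/3}$ unknowns, in such a way that the remaining matrix can still be applied in log-linear time. Section~\ref{sec:matrix} inverts this matrix and proves Theorem~\ref{th:polygon}. Polyhedra are treated in Section~\ref{sec:polyhedra}.

\medskip
The constants $C,c>0$, and those hidden in $\lesssim$ and $\simeq$, depend only on the domain $\Omega$ and on the parameters $\gamma$ and $s$ introduced below. Their values may change from line to line.

\section{Main Result}\label{sec:main}

\subsection{Notation and setting}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded open Lipschitz set with polygonal or polyhedral boundary $\Gamma$ and outer normal $\nn$. Neither $\Omega$ nor its complement has to be connected. Let $k\ge2$, and let $G$ be the outgoing fundamental solution of $-\Delta-k^2$. The double layer potential and the hyper-singular operator are
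\[
\DD\phi(x)=\int_\Gamma\partial_{\nn(y)}G(x-y)\,\phi(y)\,ds_y,\qquad W\phi=-\partial_\nn\DD\phi .
\]
The exterior trace of $\DD\phi$ minus its interior trace is $\phi$, and the normal derivative does not jump. With the bilinear pairing $\langle\cdot,\cdot\rangle$ on $\Gamma$, Maue's formula reads (see \cite{SS11})
\begin{equation}\label{eq:maue}
\langle W\phi,\psi\rangle=\int_\Gamma\!\int_\Gamma G(x-y)\big[\operatorname{curl}_\Gamma\phi(y)\cdot\operatorname{curl}_\Gamma\psi(x)-k^2\,\nn(x)\cdot\nn(y)\,\phi(y)\psi(x)\big]\,ds_y\,ds_x .
\end{equation}

Let $\mathcal T_h$ be a regular, $\gamma$-shape regular mesh of $\Gamma$ consisting of segments or triangles, such that
\begin{equation}\label{eq:mesh}
\text{all element diameters lie in }[(\gamma k)^{-1},\gamma k^{-1}].
\end{equation}
Let $S^{p,1}(\mathcal T_h)$ be the space of continuous piecewise polynomials of degree $p$. Its dimension is $N\simeq(kp)^{d-1}$. We use a real basis $\psi_1,\dots,\psi_N$ of the usual kind: each $\psi_j$ is supported on elements sharing a node, and those not vanishing on a given element form a basis of the polynomials there. We scale the basis and assume
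\begin{equation}\label{eq:basis}
\gamma^{-1}p^{-\gamma}\|\mathbf x\|_2\le\Big\|\sum_jx_j\psi_j\Big\|_{L^2(\Gamma)}\le\gamma p^\gamma\|\mathbf x\|_2\qquad\forall\,\mathbf x\in\C^N .
\end{equation}
The Galerkin matrix is $\W=\W(k)=(\langle W\psi_j,\psi_i\rangle)_{i,j=1}^N$.

\subsection{Approximation of $\W^{-1}$ by data-sparse matrices}

Our approximants are sums and products of sparse matrices, low-rank matrices, and Fourier transforms. The following quantity bounds both their storage and the work of a matrix-vector product.

\begin{definition}[cost]
A \emph{linear circuit} is a list of steps $y:=\alpha y'+\beta y''$, where $\alpha,\beta\in\C$ are stored constants and $y',y''$ are inputs or results of earlier steps. For a matrix $A$, $\cost(A)$ is the number of rows and columns plus the least length of a circuit computing $x\mapsto Ax$. We set
\[
\cost_\eps(A):=\min\{\cost(X):\|A-X\|_2\le\eps\}.
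\]
\end{definition}

The cost of a sum or product is at most the sum of the costs. Running a circuit backwards gives $\cost(A^*)\lesssim\cost(A)$. An $M\times M$ matrix of rank $r\ge1$ has cost $O(Mr)$, and Fourier and Toeplitz matrices have cost $O(M\log M)$.

\begin{theorem}[polygons]\label{th:polygon}
Let $d=2$ and $s\ge0$. There are constants $C_*,C$ and a set $\mathcal E\subset[2,\infty)$, all depending only on $\Omega,\gamma,s$, with $|\mathcal E\cap[K,K+1]|\le K^{-1/6}$ for all integers $K\ge2$, such that the following holds. Let $p\ge C_*\log k$, let $\W$ be invertible, and assume that
\[
\text{{\rm(a)}}\quad\|\W^{-1}\|_2\le k^s\qquad\text{or}\qquad\text{{\rm(b)}}\quad k\notin\mathcal E .
\]
Then, for all $\eps\in(0,1/2)$,
\[
\cost_\eps(\W^{-1})\le C\,N\,\big(p\log(N/\eps)\big)^C .
\]
\end{theorem}

\begin{theorem}[polyhedra]\label{th:polyhedron}
Let $d\in\{2,3\}$, $p\ge1$, $K\ge2$, and $\vartheta\in(0,1)$. Fix a mesh that satisfies \eqref{eq:mesh} with $K$ in place of $k$. Then, for all $k\in[K,2K]$ outside a set of measure at most $\vartheta K$, we have $\|\W^{-1}\|_2\le Cp^CN/(\vartheta K)$ and, for all $\eps\in(0,1/2)$,
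\[
\cost_\eps(\W^{-1})\le C\,\vartheta^{-2/3}N^{4/3}\Big(p\log\frac N{\vartheta\eps}\Big)^C .
\]
\end{theorem}

\begin{remark}[the hypotheses]
The choice $p\simeq\log k$ with \eqref{eq:mesh} is the usual one in wavenumber-explicit $hp$-BEM, \cite{LM11}. For this choice, the bound of Theorem~\ref{th:polygon} is optimal up to logarithms. Assumption (a) is mild: by Theorem~\ref{th:polyhedron}, for a fixed mesh and $p\le K$ it can fail only on a subset of $[K,2K]$ of measure $O(K^{C-s})$, with $C$ independent of $s$.
\end{remark}

\begin{remark}[scope]
Like the results of \cite{FMP17}, these are existence theorems in exact arithmetic. We do not bound the work needed to find the approximants, and we do not claim that they have butterfly format. Case (a) uses one algebraic step that may be ill-conditioned (Lemma~\ref{lem:krylov}). Case (b) and Theorem~\ref{th:polyhedron} use Chebyshev polynomials and a small dense matrix instead. Whether the exponent $4/3$ can be lowered to $1$ for polyhedra remains open.
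\end{remark}

\section{Approximation of the potential by plane waves}\label{sec:potential}

In this section and the next, $d=2$ and
\[
K:=\lfloor k\rfloor,\qquad t:=k-K,\qquad L:=C_*\log K\le p .
\]
We may assume that $p\le K$ and that $K$ is large in terms of $C_*$. Otherwise $N\lesssim p^2$, and the dense inverse satisfies Theorem~\ref{th:polygon}.

\begin{definition}
An operator between Hilbert spaces is \emph{tame} if its norm is at most $CK^C$, and \emph{negligible} if its norm is at most $CK^Ce^{-cL}$. We write $A\equiv A'$ if $A-A'$ is the sum of a negligible operator and an operator of rank at most $Cp^C$. A tame matrix is \emph{fast} if it differs by a negligible matrix from one of cost at most $CKp^C$.
\end{definition}

The constants in this definition never depend on $C_*$. A negligible operator therefore has norm at most $1/2$ once $C_*$ is large. We use this finitely often, and that determines $C_*$. The relation $\equiv$ is preserved under multiplication by tame operators.

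\subsection{The transfer operator}

We write $L^2$ and $H^{1/4}$ for the spaces on the circle $\R/2\pi\Z$, and $(\cdot,\cdot)$ for Hermitian inner products. Put $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. The Herglotz wave with density $g\in L^2$ is
\[
Hg(x)=\int_0^{2\pi}e^{ikx\cdot\omega}g(\theta)\,d\theta .
\]
A tame operator between copies of $L^2$ or coordinate spaces is called fast if, on trigonometric polynomials of any degree $O(K)$, it acts up to a negligible error as a fast matrix, with values of degree $O(K)$. Products of fast operators are fast.

We call a function \emph{Gevrey} if its $j$-th derivative is bounded by $C^{j+1}(j!)^2$ for all $j$. If it is periodic or supported in a fixed interval, its Fourier transform is $O(e^{-c|\xi|^{1/2}})$. We also use the bound for Bessel functions
\begin{equation}\label{eq:bessel}
|(e^{ia\cdot\omega},e^{i\ell\theta})|\le2\pi\big(e|a|/(2|\ell|)\big)^{|\ell|},\qquad a\in\R^2,\ \ell\ne0 .
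\end{equation}
Thus multiplication by a Gevrey function, or by $e^{ia\cdot\omega}$ with $|a|\lesssim K$, is fast. On a bounded set, $Hg$ and $\nabla Hg$ depend only on $O(K)$ Fourier coefficients of $g$, up to a negligible error.

Let $\Pi^+$ and $\Pi^-$ be the projections onto the Fourier modes $\ell\ge0$ and $\ell<0$. For $v,w\in\R^2$ set
\[
\Pi_v^\pm=e^{-iKv\cdot\omega}\,\Pi^\pm\,e^{iKv\cdot\omega},\qquad P_{vw}=\Pi_v^+\Pi_w^- .
\]
One should think of $\Pi_v^+$ as selecting the rays that have $v$ on their left, and of $P_{vw}$ as selecting the rays that cross $[v,w]$ with $v$ on the left. An isometry $\sigma(y)=Oy+a$ acts by the unitary representation
\[
\rho_\sigma g(\omega)=e^{-iKa\cdot\omega}g(O^{-1}\omega).
\]

Fix an open square $D\supset\overline\Omega$. A \emph{side} is a maximal segment of $\Gamma$. Every planar straight line graph has a conforming acute triangulation, \cite{Bis23}. Hence there is an acute triangulation $\mathcal M$ of $\overline D$ whose edges cover the intersection of $\overline D$ with the lines through the sides, and whose vertices include the corners of $\Gamma$. It does not depend on $k$. For an edge $e$, let $y_e$ be its midpoint, $\sigma_e$ the reflection in its line, and $\rho_e=\rho_{\sigma_e}$.

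A \emph{flag} is a pair $(T,e)$ of a triangle of $\mathcal M$ and one of its edges. If $e=[v,w]$ and the rays entering $T$ through $e$ have $v$ on their left, we set $\Pin_{T,e}=P_{vw}$ and $\Pout_{T,e}=P_{wv}$.

Let $e=[w,v]$ and $e'=[w,v']$ be distinct edges of $T$. Let $\varsigma=+$ if the rays from $e$ to $e'$ have $w$ on their left, and $\varsigma=-$ otherwise. The directions of these rays lie in the cone spanned by $w-v$ and $v'-w$. Since $T$ is acute, the function
\[
\tau_{e'e}=(y_{e'}-y_e)\cdot\omega=\tfrac12(v'-v)\cdot\omega
\]
is positive on the corresponding closed arc. Fix a Gevrey function $0\le\zeta_{e'e}\le1$ that equals $1$ near this arc and is supported where $\tau_{e'e}\ge c$. For $\Im z\ge0$ put
\begin{equation}\label{eq:U}
U_{e'e}(z)=\Pi_v^{-\varsigma}\;\zeta_{e'e}\,e^{iz\tau_{e'e}}\;\Pi_w^\varsigma\,\Pi_{v'}^{-\varsigma}.
\end{equation}
Let $\LL$ be the direct sum of one copy of $L^2$ for each flag. For $b\in\LL$ let $o_{T,e'}=\sum_{e\ne e'}U_{e'e}(z)b_{T,e}$, and define
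\[
(U(z)b)_{T,e}=\begin{cases}\rho_e\,o_{T,e}&\text{if }e\subset\Gamma,\\ 0&\text{if }e\subset\partial D,\\ o_{T',e}&\text{otherwise, where $T'$ is the neighbor of $T$ across $e$.}\end{cases}
\]
For fixed $e$, the rightmost projections in the two operators \eqref{eq:U} are complementary. For fixed $e'$, the leftmost ones are. Therefore
\begin{equation}\label{eq:contraction}
\|U(z)\|\le e^{-c\Im z}.
\end{equation}
We abbreviate $U=U(t)$. This operator is fast. By \eqref{eq:bessel}, $\Pi_w^\varsigma\Pi_{v'}^{-\varsigma}$ is tame from $L^2$ to $H^{1/4}$, and hence so is $U$.

Transfer operators are a classical semiclassical approximation, \cite{Bog92}, and piecewise plane waves are the basis of Trefftz methods, \cite{CD98}. The main result of this section shows that $U$ describes the Galerkin system up to polylogarithmic rank and negligible errors. This includes corners and grazing rays.

\begin{theorem}\label{th:reduction}
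\begin{enumerate}[(i)]
\item If $(I-U)Z\equiv I$ for a fast operator $Z$, then $\W\mathbf P\equiv I$ for a fast matrix $\mathbf P$.
\item If $\W^{-1}$ is tame, then $Z'(I-U)\equiv I$ for a tame operator $Z'$.
\end{enumerate}
\end{theorem}

The proof closes this section. It has three ingredients. Modulo low rank, the projections $\Pi_v^\pm$ behave like sets of rays. A local correction on each side turns arbitrary data into traces of Herglotz waves. Finally, a solution of the transfer equation gives Herglotz waves on the triangles that fit together.

\subsection{Computing modulo low rank}

All operators on the circle that occur below are tame on both $L^2$ and $H^{1/4}$. This includes multiplication by the indicator $1_J$ of an arc. We write $A\sim A'$ if $A\equiv A'$ as operators defined on $H^{1/4}$ with values in an $L^2$ space. This relation can be multiplied by such operators from either side.

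\begin{lemma}\label{lem:sector}
Let $\alpha>0$, $0<a<b$, and $r\ge1$. There is a space of dimension at most $C_\alpha r(1+\log(b/a))$ from which every function that is holomorphic and bounded by $1$ on $\{|\arg z|<\alpha,\ |z|<2b\}$ can be approximated uniformly on $[a,b]$ with error $e^{-r}$.
\end{lemma}

\begin{proof}
Divide $[a,b]$ geometrically with a ratio close to $1$, depending on $\alpha$. Use Taylor polynomials of degree $O(r)$ on each piece.
\end{proof}

For $v\ne w$ let $J_{vw}=\{\theta:(v-w)\cdot\omega^\perp>0\}$. For an edge $e$ with unit normal $\nn$, let $\mathcal C_eu=(u,\partial_\nn u)|_e\in L^2(e)^2$ be the Cauchy data of $u$, and let
\[
\Phi_eu(\theta)=\int_e\big(u\,\partial_\nn e^{-ikx\cdot\omega}-e^{-ikx\cdot\omega}\,\partial_\nn u\big)\,ds_x .
\]

\begin{lemma}\label{lem:calculus}
Let $v\ne w$ be vertices of $\mathcal M$.
\begin{enumerate}[(i)]
\item Modulo $\sim$, the projections $\Pi_v^\pm$ commute with $\Pi_w^\pm$, with indicators of arcs, and with Gevrey functions.
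\item $1_{J_{vw}}\Pi_v^-\Pi_w^+\sim0$. In particular, $P_{vw}\sim1_{J_{vw}}P_{vw}$.
\item If $e=[v,w]$ is an edge, then $\mathcal C_eH\sim\mathcal C_eH(P_{vw}+P_{wv})$.
\item If $e=[v,w]$ is an edge, then $\Phi_eH\sim\pm4\pi i\,(P_{vw}-P_{wv})$ and $\rho_eP_{vw}\sim P_{wv}\rho_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $J=(\theta_1,\theta_2)$, and let $a$ be entire with $|a|\le1$ on $J+i[0,\infty)$. For $\ell\ge1$, Cauchy's theorem gives
\[
\int_Ja\,e^{i\ell\theta}d\theta=ie^{i\ell\theta_1}\int_0^\infty a(\theta_1+iy)e^{-\ell y}dy-ie^{i\ell\theta_2}\int_0^\infty a(\theta_2+iy)e^{-\ell y}dy .
\]
Both integrals on the right are holomorphic in $\ell$ and bounded by $1/\Re\ell$. Apply Lemma~\ref{lem:sector} on $[1,e^{2L}]$ to $\ell$ times these integrals, and drop all $\ell>e^{2L}$. This shows:
\begin{equation}\label{eq:hankel}
\begin{minipage}{0.82\textwidth}
$\Pi^-(1_Ja)$ and $\Pi^+(1_J\overline a)$ lie within $L^2$-distance $Ce^{-L}$ of a space of dimension $O(L^2)$ that does not depend on $a$.
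\end{minipage}
\end{equation}
We use this for $ae^{ij\theta}$ with $0\le j\le e^L$. On the modes $|j|>e^L$, the embedding $H^{1/4}\subset L^2$ has norm at most $e^{-L/4}$. Hence
\begin{equation}\label{eq:hankel2}
\Pi^-1_Ja\,\Pi^+\sim0,\qquad\Pi^+1_J\overline a\,\Pi^-\sim0 .
\end{equation}

\emph{Step 2: (i) and (ii).} The choice $a=1$ gives the commutation with $1_J$. The commutator of $\Pi^+$ with a Gevrey function consists of Hankel matrices with entries $O(e^{-c(\ell+\ell')^{1/2}})$, which can be truncated at $L^2$. Next, $\omega(\theta+iy)=\omega\cosh y+i\omega^\perp\sinh y$. So \eqref{eq:hankel2} applies to $J=J_{vw}$ and $a=e^{iK(v-w)\cdot\omega}$, and gives $1_J\Pi_v^-\Pi_w^+\sim0\sim1_J\Pi_w^+\Pi_v^-$. Thus $1_J[\Pi_v^+,\Pi_w^+]\sim0$. Exchanging $v$ and $w$ gives the same on the complementary arc.

\emph{Step 3: (iii).} By (i), replacing $K$ with $k$ in the definition of $\Pi_v^\pm$ does not change it modulo $\sim$. We do so in Step 3 and in the first half of Step 4. Let $J=J_{vw}$ and $x\in e$. Then
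\[
H(1_J\Pi_v^-g)(x)=\big(g,\ e^{-ikv\cdot\omega}\,\Pi^-(1_Je^{ik(v-x)\cdot\omega})\big).
\]
Since $v-x$ is a nonnegative multiple of $v-w$, \eqref{eq:hankel} gives $H1_J\Pi_v^-\sim0$ as a map into $L^2(e)$. Likewise $H1_J\Pi_w^+\sim0$. Hence $H1_J\sim H1_JP_{vw}\sim HP_{vw}$ on $e$. Adding the same relation for $J_{wv}$ proves the claim for the trace. For the normal derivative, use $\partial_\nn Hg=H(ik\,\nn\cdot\omega\,g)$ and (i).

\emph{Step 4: (iv).} Integration over $e$ shows that $\Phi_eH$ has the kernel
\[
\pm\cot\tfrac{\theta'-\theta}2\,\big(e^{ikw\cdot(\omega-\omega')}-e^{ikv\cdot(\omega-\omega')}\big).
\]
The principal value convolution with $\cot(\theta/2)$ is the Fourier multiplier $-2\pi i\operatorname{sgn}\ell$. So $\Phi_eH$ equals $\pm4\pi i(\Pi_v^+-\Pi_w^+)$ up to rank two, and $\Pi_v^+-\Pi_w^+\sim P_{vw}-P_{wv}$. Finally, $\sigma_e$ fixes $v$, so $e^{iKv\cdot\omega}\rho_ee^{-iKv\cdot\omega}$ is a reflection of the circle. Hence $\rho_e\Pi_v^+\rho_e=\Pi_v^-$ up to rank one, and the same holds for $w$.
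\end{proof}

\subsection{Local corrections and gluing}

We use the nonuniform FFT \cite{DR93}: a matrix $(e^{ix_j\xi_l})$ with $O(Kp)$ real points $|x_j|\lesssim1$, $|\xi_l|\lesssim K$ is fast. Combined with the trapezoidal rule on the circle, it shows that evaluating $Hg$ at $O(Kp)$ points of a segment is fast.

Functions in $S^{p,1}(\mathcal T_h)$ are identified with their coefficient vectors. For $\psi\in S^{p,1}(\mathcal T_h)$, the potential $\DD\psi$ is $C^1$ up to $\Gamma$ from either side, except for logarithmic singularities of the gradient at the mesh nodes. The maps $\psi\mapsto\mathcal C_e\DD\psi$ are tame.

\begin{lemma}\label{lem:weyl}
Let either $e\subset\partial D$ and $\psi$ range over $S^{p,1}(\mathcal T_h)$, or let $\psi$ range over the functions supported on one side and let $e$ be an edge in another side. Then
\[
\mathcal C_e\DD\psi\equiv\mathcal C_eH(1_J\,c_\psi),
\]
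where $\psi\mapsto c_\psi$ is fast and $J$ is a half circle. In the first case, $J$ consists of the directions leaving $D$ through $e$.
\end{lemma}

\begin{proof}
\emph{Step 1: collinear sets.} Between two points of a straight line at distance $r$, the kernel of $\DD$ vanishes, and that of $\partial_\nn\DD$ is $\frac{ik}{4r}H_1^{(1)}(kr)$. The function $e^{-iz}H_1^{(1)}(z)$ is holomorphic and bounded for $\Re z\ge1$. Let two sets on the line be separated by a point at distance at least $1/k$ from both. Then $r$ is the sum of the distances to this point, so $e^{ikr}$ factorizes. By Lemma~\ref{lem:sector}, the interaction of the two sets is $\equiv0$. If $e$ is collinear with the side carrying $\psi$, we can thus take $c_\psi=0$.

\emph{Step 2.} Otherwise choose Cartesian coordinates such that $\psi$ is supported in $\{x_2\le0\}$ and the interior of $e$ lies in $\{x_2>0\}$. In the first case, let the line $x_2=0$ be parallel to $e$ and separate $e$ strictly from $\overline\Omega$. In the second case, let it be the line through the side. With $\mu=\sqrt{k^2-\xi^2}$, $\Im\mu\ge0$, the plane wave expansion of $G$ gives
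\[
\DD\psi(x)=\int_\R c(\xi)\,e^{i\xi x_1+i\mu x_2}\frac{d\xi}\mu,\qquad c(\xi)=\frac i{4\pi}\int_\Gamma\psi\,\partial_\nn e^{-i\xi y_1-i\mu y_2}ds_y .
\]
We have $|c(\xi)|\le CK^C\|\psi\|_{L^2}/(1+|\xi|)$. In the first case this follows from exponential decay, and in the second from two integrations by parts.

The part $|\xi|<k$ is $H(1_Jc_\psi)$ with $c_\psi(\theta)=\frac i{4\pi}\int_\Gamma\psi\,\partial_\nn e^{-iky\cdot\omega}ds_y$. This map is fast, by Gauss quadrature with $2p$ points per element, the nonuniform FFT on each side, and an FFT.

In the part $|\xi|>k$, substitute $\xi=\pm k\cosh r$. The Cauchy data become integrals over $r>0$, with coefficients bounded by $CK^C\|\psi\|_{L^2}$, of the functions
\[
e^{\pm ikx_1}E_r(x),\qquad E_r(x)=\exp\big(\pm ik(\cosh r-1)x_1-kx_2\sinh r\big).
\]
Since $\|E_r\|_{L^2(e)}\lesssim e^{-r/2}$, the range $r>L$ is negligible. Since $\cosh r-1\le\sinh r$, we have $|E_r(x)|\le1$ for complex $x$ with $|\Im x_1|\le\Re x_2$. As a function of the arc length from a lowest endpoint of $e$, $E_r$ is therefore bounded by $1$ on a fixed truncated sector. By Lemma~\ref{lem:sector} with $a=e^{-2L}$, all $E_r$ lie within $L^2(e)$-distance $Ce^{-L}$ of one space of dimension $O(L^2)$.
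\end{proof}

For densities $\chi=(\chi_e)_{e\subset\Gamma}$ define $\mathbf f_\chi\in\C^N$ by $(\mathbf f_\chi)_i=\sum_{e\subset\Gamma}\int_e\psi_i\,\partial_\nn H\chi_e\,ds$.

\begin{lemma}\label{lem:local}
There are fast maps $\mathbf f\mapsto\bphi^0$ and $\mathbf f\mapsto\chi$ on $\C^N$ with $\mathbf f-\W\bphi^0\equiv\mathbf f_\chi$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a side and $A$ the principal submatrix of $\W$ for the basis functions supported in $\Sigma$, ordered along $\Sigma$. On a line, $W$ has the symbol $-i\mu/2$, whose values lie on two perpendicular half-axes. For $\phi$ supported in $\Sigma$ we also have $\|\widehat\phi\|_\infty\lesssim\|\phi\|_{L^2}$. Hence
\[
|\langle W\phi,\overline\phi\rangle|\gtrsim\int_\R|\xi^2-k^2|^{1/2}|\widehat\phi|^2d\xi\gtrsim\|\phi\|_{L^2}^2 .
\]
So all principal submatrices of $A$ have tame inverses.

Split the indices into an initial and a final segment. After discarding $O(p)$ functions near the cut, Step 1 of the previous proof gives $A_{12}\equiv0$. Consequently
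\[
(A^{-1})_{12}=-A_{11}^{-1}A_{12}(A^{-1})_{22}\equiv0,
\]
and likewise $(A^{-1})_{21}\equiv0$. In the partition obtained by recursive bisection, every off-diagonal block of $A^{-1}$ is part of such a block. Thus $A^{-1}$ is fast (cf.\ \cite{MR07}).

Let $\phi_\Sigma$ be $A^{-1}$ applied to the corresponding entries of $\mathbf f$, and let $\bphi^0=\sum_\Sigma\phi_\Sigma$. All but $O(p)$ basis functions $\psi_i$ are supported in a single side $\Sigma$, and for these
\[
(\mathbf f-\W\bphi^0)_i=\sum_{\Sigma'\ne\Sigma}\int_\Sigma\psi_i\,\partial_\nn\DD\phi_{\Sigma'}\,ds .
\]
For each edge $e\subset\Sigma$, let $\chi_e$ be the sum over $\Sigma'$ of the densities $1_Jc_{\phi_{\Sigma'}}$ of Lemma~\ref{lem:weyl}, truncated to degree $CK$. The truncated multiplication by $1_J$ is a Toeplitz matrix, so $\mathbf f\mapsto\chi_e$ is fast.
\end{proof}

In the next lemma, $b\in\LL$ and $\chi$ are linear functions of an element of some Hilbert space, and they are tame as maps into $H^{1/4}$. Define $a_\chi\in\LL$ by
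\[
(a_\chi)_{T,e}=\Pin_{T,e}(I-\rho_e)e^{ity_e\cdot\omega}\chi_e\quad\text{if }e\subset\Gamma,\qquad(a_\chi)_{T,e}=0\quad\text{otherwise}.
\]
For linear functions on that Hilbert space, we write $A\approx A'$ if
\[
A-A'\equiv Y\big((I-U)b-a_\chi\big)\quad\text{for some tame }Y .
\]
Put
\[
g_T=\sum_{e\subset\partial T}e^{-ity_e\cdot\omega}b_{T,e},\qquad u_T=Hg_T .
\]
On an edge $e\subset\Gamma$ between $T\subset\overline\Omega$ and $T'$, put $\phi=u_T-u_{T'}$.

\begin{lemma}\label{lem:glue}
For every flag,
\begin{equation}\label{eq:inout}
\Pin_{T,e}\,e^{ity_e\cdot\omega}g_T\approx b_{T,e},\qquad\Pout_{T,e}\,e^{ity_e\cdot\omega}g_T\approx o_{T,e} .
\end{equation}
If $e\subset\Gamma$, then $\partial_\nn u_T\approx\partial_\nn H\chi_e$ on $e$. Moreover, there is a fast map $b\mapsto\bphi\in S^{p,1}(\mathcal T_h)$ with $\bphi\equiv\phi$ in $L^2(\Gamma)$ and $\W\bphi\approx\mathbf f_\chi$.
\end{lemma}

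\begin{proof}
\emph{Step 1.} For distinct edges $e,e'$ of $T$, Lemma~\ref{lem:calculus}(i),(ii) give
\begin{equation}\label{eq:boolean}
U_{e'e}\sim e^{it\tau_{e'e}}\Pout_{T,e'}\Pin_{T,e},\qquad\Pin_{T,e}\Pin_{T,e'}\sim0,\qquad\Pout_{T,e}\Pin_{T,e}\sim0 .
\end{equation}
For the first relation, note that by (ii) the product $\Pi_v^{-\varsigma}\Pi_w^\varsigma\Pi_{v'}^{-\varsigma}$ is carried by the directions of the rays from $e$ to $e'$, where $\zeta_{e'e}=1$. The operators $P_{vw}$ are idempotent modulo $\sim$. We have $\Pout_{T',e}=\Pin_{T,e}$ for neighbors, and $\rho_e\Pout_{T,e}\sim\Pin_{T,e}\rho_e$. Hence $b\approx Ub+a_\chi$ implies $b_{T,e}\approx\Pin_{T,e}b_{T,e}$. Inserting this into $g_T$ and using \eqref{eq:boolean} gives \eqref{eq:inout}.

\emph{Step 2: the three kinds of edges.} Let $e\not\subset\Gamma\cup\partial D$ separate $T$ and $T'$. Then $b_{T,e}\approx o_{T',e}$ and $b_{T',e}\approx o_{T,e}$. By \eqref{eq:inout}, both $\Pin_{T,e}(g_T-g_{T'})$ and $\Pout_{T,e}(g_T-g_{T'})$ are $\approx0$. Lemma~\ref{lem:calculus}(iii) gives $\mathcal C_e(u_T-u_{T'})\approx0$.

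Let $e\subset\Gamma$, and put $g=(I-\rho_e)e^{ity_e\cdot\omega}(g_T-\chi_e)$. The relation $b_{T,e}\approx\rho_eo_{T,e}+(a_\chi)_{T,e}$ and \eqref{eq:inout} give $\Pin_{T,e}g\approx0$. Since $\rho_eg=-g$, also $\Pout_{T,e}g\approx0$. Hence $\mathcal C_eH(e^{-ity_e\cdot\omega}g)\approx0$. Now $H(e^{-ity_e\cdot\omega}g)=u-u\circ\sigma_e$ for $u=u_T-H\chi_e$, and the normal derivative of this function on $e$ is $2\partial_\nn u$. So $\partial_\nn u_T\approx\partial_\nn H\chi_e$.

Let $e\subset\partial D$. Then $\Pin_{T,e}g_T\approx0$. By Lemma~\ref{lem:calculus}(ii),(iv), $1_{J+\pi}\Phi_eu_T\approx0$, where $J$ is the set of directions leaving $D$ through $e$.

\emph{Step 3: Green's formula.} Let $v_i=\DD\psi_i$. On each triangle, Green's second identity holds for $u_T$ and $v_i$ with vanishing volume term. We sum over the triangles and regard the result as a vector indexed by $i$. By Step 2, the edges not in $\Gamma\cup\partial D$ contribute $\approx0$. By Lemma~\ref{lem:weyl}, the contribution of $e\subset\partial D$ is
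\[
\equiv\int_Jc_{\psi_i}(\theta)\,\Phi_eu_T(\theta+\pi)\,d\theta\approx0 .
\]
By the jump relations, $\Gamma$ contributes $\approx-\langle\phi,W\psi_i\rangle+(\mathbf f_\chi)_i$. Therefore $(\langle\phi,W\psi_i\rangle)_i\approx\mathbf f_\chi$.

\emph{Step 4.} Let $\bphi$ interpolate $\phi$ at the Chebyshev--Lobatto points of each element, with either one-sided value where $\phi$ jumps. The map $b\mapsto\bphi$ is fast. On elements that contain no vertex of $\mathcal M$, the error is negligible by \eqref{eq:mesh} and $p\ge L$. On the $O(1)$ other elements, $\phi$ and $\bphi$ lie in a fixed space of piecewise polynomials of dimension $O(p)$, up to a negligible error. So $\bphi\equiv\phi$, and the symmetry of $W$ gives $\W\bphi\approx\mathbf f_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
(i) Take $\bphi^0$ and $\chi$ from Lemma~\ref{lem:local}, and let $b$ be $Za_\chi$ truncated to degree $CK$. Then $(I-U)b-a_\chi\equiv0$, so $\approx$ coincides with $\equiv$. By Lemma~\ref{lem:glue}, $\mathbf P\mathbf f:=\bphi^0+\bphi$ has the required properties.

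(ii) The operator $U$ does not couple triangles inside $\Omega$ with triangles outside, so we treat the two parts of $\LL$ separately. Let $x$ range over one part, and put $b=Ux$ and $\chi=0$. Lemma~\ref{lem:glue} gives $\W\bphi\approx0$, hence $\phi\approx0$. The waves $u_T$ vanish on one side of $\Gamma$, so $\mathcal C_eu_T\approx0$ for all $e\subset\Gamma$. By Lemma~\ref{lem:calculus}(iv), $(\Pin_{T,e}-\Pout_{T,e})g_T\approx0$. Multiplying by $\Pin_{T,e}$ and using \eqref{eq:inout}, we get $b_{T,e}\approx0$ for $e\subset\Gamma$. Thus $b\approx U_0b$, where $U_0$ is $U$ with the output components at $\Gamma$ set to zero.

We claim that $U_0^j\sim0$ if $j$ exceeds the number of triangles. By \eqref{eq:boolean}, the entries of $U_0^j$ are, up to Gevrey factors, sums of products $\prod_i\Pin_{T_i,e_i}$ along chains of adjacent triangles. Divide the circle into arcs $J$ on which the order of the numbers $v\cdot\omega^\perp$, $v$ a vertex, is constant. By Lemma~\ref{lem:calculus}(i),(ii), such a product times $1_J$ is $\sim0$ unless every vertex occurring with the sign $+$ lies above every vertex occurring with the sign $-$ in this order. In that case a straight line passes through the whole chain. This is impossible, because a line enters each triangle at most once.

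Hence $b\approx U_0^jb\approx0$, that is, $Ux\equiv YU(I-U)x$ with $Y$ tame. We take $Z'=I+YU$.
\end{proof}

\section{A Schur complement of size $k^{2/3}$}\label{sec:schur}

We now add to the transfer operator an absorption of small rank that removes every wave within $O(K^{1/3})$ steps. The matrix $S$ below then plays the role of a Schur complement. Finite rank absorbers are used in this way to count resonances, \cite{SZ07}. The main result of this section is the following.

\begin{theorem}\label{th:schur}
There are $M\le CK^{2/3}L^C$ and a contraction $E:\C^M\to\LL$, both independent of $t$ and of the mesh, such that for all $t\in[0,1]$ and $V=U(I-EE^*)$:
\begin{enumerate}[(i)]
\item $B=(I-V)^{-1}$ exists, and $B$, $E$, $E^*$ are fast;
\item $S=I-E^*BUE$ differs by a negligible matrix from a matrix of cost at most $CK^{2/3}L^C$.
\end{enumerate}
\end{theorem}

The exponents have a simple origin. A beam of width $K^{-1/3}$ keeps its width over a distance $K^{1/3}$, and this is also the typical distance after which it meets a vertex. This length scale is familiar from the physics of polygonal billiards, cf.\ \cite{BS04}. There are two difficulties. Beams that avoid the vertices, nearly periodic ones in particular, must be stopped by a small absorber as well. And a beam that is only partly absorbed must not spread. We set
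\[
m=\lceil K^{1/3}\rceil,\qquad n=m^2,\qquad R=L^5,
\]
so that $K/n\simeq m$.

\subsection{Wave packets}

The oriented line with direction $\omega(\theta)$ and equation $y\cdot\omega^\perp=\beta$ is denoted by $x=(\theta,\beta)$. Put
\[
\dist(x,x')=n|\theta-\theta'|+\tfrac Kn|\beta-\beta'|,\qquad\delta_v(x)=\tfrac Kn(v\cdot\omega^\perp-\beta),
\]
with angles compared modulo $2\pi$. For $|v|\lesssim1$, the function $\delta_v$ is $1$-Lipschitz, and it is positive when $v$ is on the left of $x$. The isometry $\sigma(y)=Oy+a$ maps $x$ to the line with direction $O\omega$ and offset $\beta\det O+a\cdot(O\omega)^\perp$. Hence
\begin{equation}\label{eq:lip}
\dist(\sigma x,\sigma x')\lesssim\dist(x,x')\qquad\text{if }|\sigma(0)|\lesssim m .
\end{equation}

Fix a real Gevrey function $\eta$ supported in $[-\pi,\pi]$ with $\sum_j\eta(y-\pi j)^2=1$. For $\theta_j=\pi j/n$, $0\le j<2n$, and $\ell\in\Z$, define a \emph{label} and a \emph{packet} by
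\[
\lambda=(\theta_j,-n\ell/K),\qquad\varphi_\lambda(\theta)=\sqrt{n/2\pi}\;\eta\big(n(\theta-\theta_j)\big)\,e^{in\ell\theta}.
\]
The labels form a lattice with spacings $\pi$ and $1$. By Parseval's identity on each window, $Fg=((g,\varphi_\lambda))_\lambda$ satisfies $F^*F=I$.

\begin{lemma}\label{lem:packets}
Let $\zeta$ be Gevrey, $|\sigma(0)|\lesssim m$, and $|v|\lesssim1$.
\begin{enumerate}[(i)]
\item $|(\rho_\sigma\zeta\varphi_\lambda,\varphi_\mu)|\le C\exp(-c\dist(\sigma\lambda,\mu)^{1/2})$.
\item $|(e^{iKv\cdot\omega}\zeta\varphi_\lambda,e^{i\ell\theta})|\le Cn^{-1/2}\exp(-c|\ell/n-\delta_v(\lambda)|^{1/2})$. In particular, if $\pm\delta_v(\lambda)>0$, then $\|\Pi_v^\mp\zeta\varphi_\lambda\|\le C\exp(-c|\delta_v(\lambda)|^{1/2})$.
\item Let $R\le r\lesssim m$. The matrix of the numbers $(e^{iKv\cdot\omega}\varphi_\lambda,e^{i\ell\theta})$ with $|\ell|\le rn$ and $|\delta_v(\lambda)|\le r$ has cost $O(rn\log K)$, up to a negligible error.
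\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\lambda=(\theta_*,\beta_*)$, $a=\sigma(0)$, and $\theta=\theta_*+y/n$. Then $\rho_\sigma\zeta\varphi_\lambda=\sqrt n\,e^{-iK\beta_*y/n}h(y)$, where $h$ is the product of a Gevrey function supported in $[-\pi,\pi]$ and
\[
\exp\Big(-iKa\cdot\big(\omega(\theta_*+y/n)-\omega(\theta_*)-\omega^\perp(\theta_*)y/n\big)\Big).
\]
The exponent is holomorphic in $y$ and of size $O(K|a|/n^2)=O(1)$ for $|y|\le10$. So $h$ is Gevrey. The inner product in (i) vanishes unless the two windows overlap, and it is then the Fourier transform of a Gevrey function at $K/n$ times the difference of the offsets. This gives (i). Taking for $\sigma$ the translation by $-v$ gives (ii).

For (iii), use the trapezoidal rule with $4n\lceil r\rceil$ points. Its error is a sum of aliased Fourier coefficients, which is negligible by (ii). A combination of the packets is evaluated at these points by one FFT of length $4\lceil r\rceil$ per window. One FFT of length $4n\lceil r\rceil$ then gives the result.
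\end{proof}

\subsection{A small set that stops all billiard orbits}

A \emph{phase point} is a flag $(T,e)$ together with an oriented line. Phase points with different flags have infinite distance. From now on, labels and packets carry a flag too, so that $F$ is an isometry on $\LL$. Let $[x]$ be a label nearest to $x$; then $\dist(x,[x])\le3$. Let $\Lambda_0$ be the set of labels with $|\beta|\le\beta_0:=1+\max_{y\in\overline D}|y|$. It has $O(K)$ elements.

Suppose that the line of $x$ enters $T$ through the interior of $e$ and leaves through the interior of an edge $e'\not\subset\partial D$. Then $x$ has a \emph{successor}. If $e'\subset\Gamma$, this is the reflected line with the flag $(T,e')$. Otherwise it is the same line with the flag $(T',e')$, where $T'$ is the neighbor. An \emph{orbit} is a finite sequence of successors. We call $x$ \emph{clear} if $|\delta_v(x)|>3R$ for the three vertices $v$ of $T$. The flag of $x$ and the signs of these three numbers determine whether there is a successor and what its flag is.

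Along an orbit $x_0,x_1,\dots$ with triangles $T_j$, the line of $x_j$ is the image of the line of $x_0$ under a product $\sigma_j$ of at most $j$ reflections. This product depends only on the flags. There is an even number $j_0\ge4$, depending only on $\mathcal M$, such that
\begin{equation}\label{eq:length}
|\sigma_j(0)|\lesssim j\ \text{ for all }j,\qquad|\sigma_j(0)|\gtrsim j\ \text{ for }j\ge j_0 .
\end{equation}
The upper bound is clear. For the lower bound, note that the line of $x_0$ passes through the chain of adjacent triangles $\sigma_j^{-1}T_j$ and cuts off one vertex of each. It cuts off the same vertex only a bounded number of times in succession, since the angles there add up to less than $\pi$. Whenever the vertex changes, one of the two chords involved has length at least $c$.

Put $m^*=(j_0+1)m$. By \eqref{eq:lip}, the maps $\sigma_j$ with $j\le m^*$ have a common Lipschitz constant $C_{\rm L}$.

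For a label $\lambda$, consider all orbits $x_0,\dots,x_{j_0m}$ of clear points with $[x_0]=\lambda$. Let $\nu(\lambda)$ be the largest possible number of indices $j<m$ with $[x_j]=\lambda$, and $\nu(\lambda)=0$ if there is no such orbit. The next lemma shows that returns are rare on average, whatever the angles of the polygon. It is a quantitative form of the link between periodic itineraries and periodic orbits, cf.\ \cite{GKT95}.

\begin{lemma}\label{lem:returns}
$\sum_\lambda\nu(\lambda)\lesssim K\log^2K$.
\end{lemma}

\begin{proof}
The function $\nu$ vanishes outside $\Lambda_0$ and is at most $m$. It therefore suffices to show, for $2\le r\le m$, that
\begin{equation}\label{eq:levelset}
\#\{\lambda:\nu(\lambda)\ge r\}\lesssim K\log K/r .
\end{equation}
Take an orbit as above with at least $r$ visits to $\lambda$.

\emph{Step 1: the sequence of flags is periodic.} Let $[x_i]=[x_0]$ with $0<i<m$. By induction on $j$, the points $x_{i+j}$ and $x_j$ have the same flag and distance at most $6C_{\rm L}<R$. Indeed, they are clear, so they have the same signs $\delta_v$. Thus $i$ is a period of the sequence of flags. By the theorem of Fine and Wilf \cite{FW65}, a word of length at least $i+i'$ with periods $i$ and $i'$ has the period $\gcd(i,i')$. So all return times are multiples of the least period $P_0$. There is thus a return at a time $lP_0<m$ with $l\ge r-1$.

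\emph{Step 2: the direction is almost determined.} Put $P=j_0P_0$ and $\sigma=\sigma_P=(\sigma_{P_0})^{j_0}$. By Step 1, $x_{iP}=\sigma^ix_0$ for $i\le l$, and $\dist(x_{lP},x_0)\le6j_0C_{\rm L}$. Since $j_0$ is even, $\sigma$ is a rotation by some angle $\alpha\in(-\pi,\pi]$ followed by the translation by $a=\sigma(0)$. By \eqref{eq:length}, $|a|\simeq P$.

Let $\theta$ be the direction of $x_0$. The directions $\theta+i\alpha$, $0\le i\le l$, all enter the same triangle through the same edge, so they lie in one open half circle. They cannot wind around the circle, and hence $l|\alpha|\lesssim1/n$. The offsets of $x_{lP}$ and $x_0$ differ by $O(1/m)$. This difference equals
\[
\sum_{i=1}^la\cdot\omega^\perp(\theta+i\alpha)=l\,a\cdot\omega^\perp(\theta)+O(l|a|/n),
\]
and $l|a|/n\lesssim1/m$. Consequently, $\theta$ lies within $C/(rP_0m)$ of the direction of $a$ or of $-a$.

\emph{Step 3: counting.} Fix a power $Q$ of two and consider the orbits with $Q\le P_0<2Q$. If there are any, then $rQ\le2m$. Cover the phase points with $|\beta|\le\beta_0$ by $O(Qm^2)$ boxes of size $1/(Qm)$ in $\theta$ and $1/m$ in $\beta$.

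Let two of these orbits start in the same box. As long as their flags agree and $j\le4Q$, their directions differ by at most $1/(Qm)$ and, by \eqref{eq:length}, their offsets by $O(1/m)$. So the values $\delta_v$ differ by $O(1)$, and the flags agree for all $j\le4Q$. By the theorem of Fine and Wilf, the greatest common divisor of their least periods is a period of this common prefix, and hence of both sequences. The two orbits thus have the same $P_0$ and the same $a$.

By Step 2, one box accounts for at most $C(1+n/(rQm))\lesssim m/(rQ)$ labels. All boxes together account for $O(m^3/r)=O(K/r)$ labels. Summing over $Q$ gives \eqref{eq:levelset}.
\end{proof}

\begin{lemma}\label{lem:stop}
There is a set $\mathcal Z\subset\Lambda_0$ with $\#\mathcal Z\le CnL^C$ such that every label $x_0$ is the start of an orbit $x_0,\dots,x_{j^*}$ with $j^*\le m^*$ and the following properties.
\begin{enumerate}[(i)]
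\item The points $x_j$, $j<j^*$, are clear. Either $[x_{j^*}]\in\mathcal Z$, or $x_{j^*}$ is clear and has no successor.
\item At most $CL^C$ points of $\mathcal Z$ lie within distance $2LR$ of the orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Labels outside $\Lambda_0$ are clear and have no successor, so $j^*=0$ works for them. On $\Lambda_0$, let $\mathfrak p_0(\lambda)=1$ if $\lambda=[x]$ for some $x$ that is not clear, and $\mathfrak p_0(\lambda)=\nu(\lambda)/m$ otherwise. Put
\[
\mathfrak p(\lambda)=\max_{\mu\in\Lambda_0}\mathfrak p_0(\mu)\big(1+\dist(\lambda,\mu)\big)^{-3}\le1 .
\]
By Lemma~\ref{lem:returns} and the triangle inequality,
\begin{equation}\label{eq:prob}
\sum\mathfrak p\lesssim\sum\mathfrak p_0\lesssim nR+n\log^2K,\qquad\mathfrak p(\mu)\le\big(1+\dist(\lambda,\mu)\big)^3\,\mathfrak p(\lambda).
\end{equation}
Include each $\lambda\in\Lambda_0$ in $\mathcal Z$ independently with probability $\min\{1,L\mathfrak p(\lambda)\}$.

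Fix $x_0\in\Lambda_0$. Follow its orbit up to the first time $j_1$ at which there is no successor or the sum of $\mathfrak p$ over the \emph{distinct} labels among $[x_0],\dots,[x_{j_1}]$ reaches $1$. This sum is at most $2$, and all earlier points are clear.

We have $j_1\le m^*$. Otherwise $x_0,\dots,x_{m^*}$ are clear, so each label $\lambda$ occurs at most $\nu(\lambda)$ times among $[x_0],\dots,[x_{m-1}]$. The sum of $\nu(\lambda)/m$ over the labels that occur is then at least $1$, a contradiction.

If the sum reaches $1$, then one of the visited labels belongs to $\mathcal Z$, except with probability at most $e^{-L}$. We let $j^*$ be the first such time. If the sum does not reach $1$, we let $j^*=j_1$. This gives (i).

By \eqref{eq:prob}, the expected number of points in (ii) is at most $CL(LR)^5$. By Chernoff's bound, six times this value is exceeded with probability at most $e^{-L}$. There are $O(K)$ starting points, and $\#\mathcal Z\le2L\sum\mathfrak p$ with probability at least $1/2$. So a suitable $\mathcal Z$ exists.
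\end{proof}

\subsection{Propagation with absorption}

Define a weight on the labels by
\[
q(\lambda)=\min\big\{1,e^{2-\dist(\lambda,\mathcal Z)/R}\big\}\quad\text{if }\dist(\lambda,\mathcal Z)\le LR,\qquad q(\lambda)=0\quad\text{otherwise}.
\]
Its support has $M\le CnL^C$ elements. Let $E=F^*q^{1/2}$, acting on vectors indexed by this support. Then $\|E\|\le1$ and $EE^*=F^*qF$, so $V$ is a contraction.

The weight varies slowly, which has the following effect. Before the absorber can spread a packet over a distance $R$, it has already destroyed it.

\begin{lemma}\label{lem:propagation}
Let $x_0=\lambda,\dots,x_{j^*}$ be an orbit from Lemma~\ref{lem:stop}, and let $\mathcal B_j$ be the set of labels within distance $R$ of $x_j$. For $j\le j^*$, the vector $FV^j\varphi_\lambda$ is negligible outside $\mathcal B_j$. For $j>j^*$, $V^j\varphi_\lambda$ is negligible. The bounds are uniform in $\lambda$ and $j$.
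\end{lemma}

\begin{proof}
\emph{Step 1: one step.} For $j<j^*$, let the line of $x_j$ pass from $e$ to $e'$. Let $\rho_j$ be multiplication by $e^{it\tau_{e'e}}$, followed by $\rho_{e'}$ if $e'\subset\Gamma$. We regard it as a map from the component of $\LL$ belonging to $x_j$ to that belonging to $x_{j+1}$.

If $x_j$ is clear and $\mu\in\mathcal B_j$, then by Lemma~\ref{lem:packets}(ii) each projection in \eqref{eq:U} acts on the packet as $0$ or $1$, according to the sign of $\delta_v(x_j)$ and up to a negligible error. When all three act as $1$, we have $\zeta_{e'e}=1$ on the support of $\varphi_\mu$. Hence, up to negligible errors,
\begin{equation}\label{eq:onestep}
U\varphi_\mu=\rho_j\varphi_\mu\ \text{ if }j<j^*,\qquad U\varphi_\mu=0\ \text{ if $x_j$ is clear and has no successor}.
\end{equation}

Multiplication by $e^{it\tau_{e'e}}$ is $\rho_\sigma$ for a translation $\sigma$ of length $O(1/K)$. So $\rho_{j-1}\cdots\rho_i=\rho_\sigma$, where $\sigma$ differs from $\sigma_j\sigma_i^{-1}$ by a translation of length $O(m/K)$. Such a translation moves lines by a distance $O(1/m)$. Put $G_{j,i}=F\rho_{j-1}\cdots\rho_iF^*$. By Lemma~\ref{lem:packets}(i) and Schur's test, deleting the entries $(\mu',\mu)$ with $\dist(\sigma_j\sigma_i^{-1}\mu,\mu')>L^3$ changes the contraction $G_{j,i}$ by at most $C\exp(-cL^{3/2})$ in norm.

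\emph{Step 2: a localized evolution.} Let $D_j$ be the diagonal matrix $q1_{\mathcal B_j}$, and let $q_j=\|D_j\|$. Let $j'$ be the first index with $q_0+\dots+q_{j'-1}\ge L$, or $j^*$ if that is smaller. Define
\[
g_0=\varphi_\lambda,\qquad g_{j+1}=\rho_j(I-F^*D_jF)g_j\qquad(j<j').
\]
With the unit vector $\mathbf e_\lambda$, multiplying out gives
\[
Fg_j=\sum_{r\ge0}(-1)^r\sum_{0\le i_1<\dots<i_r<j}G_{j,i_r}D_{i_r}G_{i_r,i_{r-1}}\cdots D_{i_1}G_{i_1,0}\,\mathbf e_\lambda .
\]
For $j\le j'$, the products $q_{i_1}\cdots q_{i_r}$ add up to at most $(L+1)^r/r!$. So the terms with $r>10L$ are negligible in total. In the other terms we replace each $G$ with its truncation from Step 1. The total error is at most $CLe^L\exp(-cL^{3/2})$, which is negligible. What remains is supported within distance $(10L+1)C_{\rm L}L^3\le R$ of $x_j$.

Thus $Fg_j$ is negligible outside $\mathcal B_j$ for $j\le j'$. It follows that, up to negligible errors,
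\begin{equation}\label{eq:localized}
(I-EE^*)g_j=(I-F^*D_jF)g_j=F^*(1-q)1_{\mathcal B_j}Fg_j .
\end{equation}
By \eqref{eq:onestep}, $Vg_j-g_{j+1}$ is negligible for $j<j'$. Since $\|V\|\le1$, also $V^j\varphi_\lambda-g_j$ is negligible for $j\le j'$.

\emph{Step 3: $Vg_{j'}$ is negligible.} Suppose first that $\sum_{j<j'}q_j\ge L$. On $\mathcal B_j$ we have $q\ge e^{-2}q_j-e^{2-L}$. Since $0\le F^*D_jF\le I$, we obtain, up to a negligible term,
\[
\|g_{j+1}\|^2\le\|g_j\|^2-(D_jFg_j,Fg_j)\le(1-e^{-2}q_j)\|g_j\|^2 .
\]
So $g_{j'}$ is negligible. Otherwise $j'=j^*$. If $[x_{j^*}]\in\mathcal Z$, then $q=1$ on $\mathcal B_{j^*}$, and \eqref{eq:localized} applies. If $x_{j^*}$ is clear and has no successor, then \eqref{eq:localized} and \eqref{eq:onestep} apply. In all cases $V^j\varphi_\lambda$ is negligible for every $j>j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:schur}]
All statements on supports and costs in this proof hold up to negligible errors.

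(i) For labels with $|\beta|>\beta_0+1$, Lemma~\ref{lem:packets} gives
\[
\|V\varphi_\lambda\|\le\|U\varphi_\lambda\|+\|E^*\varphi_\lambda\|\le CK^C\exp\big(-c(m|\beta|)^{1/2}\big).
\]
These columns of $VF^*$ are negligible in total. We apply Lemma~\ref{lem:propagation} to the $O(K)$ other columns. It shows that $FV^jF^*$, $j\ge1$, has $O(KR^2)$ nonzero entries, all at labels with $|\beta|\lesssim1$, and that $V^j$ is negligible for $j>m^*$. Hence $B$ exists, $\|B\|\lesssim m$, and
\[
B=F^*\prod_{0\le i\le\log_2m^*}\big(I+FV^{2^i}F^*\big)\,F .
\]
Each factor has norm at most $2$, so the errors are amplified only by $O(m\log m)$. By Lemma~\ref{lem:packets}(ii),(iii) with $v=0$, the maps $F$ and $F^*$ are fast between polynomials of degree $O(K)$ and labels with $|\beta|\lesssim1$. So $B$, $E$, and $E^*$ are fast.

(ii) Write $E^*BUE=(E^*BF^*)(FUF^*)q^{1/2}$. By Lemma~\ref{lem:propagation}, the column $\lambda$ of the first factor is $\sum_{j\le j^*}q^{1/2}FV^j\varphi_\lambda$. Each of its nonzero entries lies within distance $LR$ of a point of $\mathcal Z$ that is within distance $2LR$ of the orbit. By Lemma~\ref{lem:stop}(ii), every column of $E^*BF^*$ has at most $CL^C$ entries.

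Call a set of labels \emph{small} if it has at most $CnL^C$ elements. Call an operator $A$ \emph{local} if $FAF^*$ maps the vectors on any given small set to vectors on a small set, at cost at most $CnL^C$. It remains to show that $U$ is local. Since $F^*F=I$, sums and products of local operators are local. By Lemma~\ref{lem:packets}(i), the identity, $\rho_e$, and $\zeta_{e'e}e^{it\tau_{e'e}}$ are local.

For $\Pi_v^\pm$, split the input. On packets with $|\delta_v(\lambda)|>R$, it acts as $0$ or as the identity. For a combination $g$ of the other packets, $e^{iKv\cdot\omega}g$ is a trigonometric polynomial of degree at most $2Rn$, by Lemma~\ref{lem:packets}(ii). For the same reason, $F\Pi_v^\pm g$ is supported on the $O(Rn)$ labels with $|\delta_v|\le3R$. We compute it by applying Lemma~\ref{lem:packets}(iii) with $r=3R$, deleting the modes of the wrong sign, and applying the adjoint.
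\end{proof}

\section{Matrix approximation}\label{sec:matrix}

We first recall that the system matrix is data-sparse.

\begin{proposition}[\cite{BBM17}; see also \cite{Rok90,BM17}]\label{prop:forward}
For $d\in\{2,3\}$ and $\eps\in(0,1/2)$, we have $\cost_\eps(\W)\le CN(p\log(N/\eps))^C$.
\end{proposition}

To obtain this form, use \eqref{eq:maue}, so that only the kernel $G$ has to be approximated. The near field $|x-y|\lesssim1/k$ has $O(Np^C)$ entries. For each dyadic $r\gtrsim1/k$, the far field has $O(r^{1-d})$ pairs of separated boxes of size $r$. On each pair, $G$ is $e^{ik|x-y|}$ times an analytic amplitude. The butterfly scheme of \cite{BBM17} with interpolation degree $l\gtrsim\log k$ approximates it uniformly with an error exponentially small in $l$, at cost $O((kr)^{d-1}(lp)^C)$.

We need three facts about inverses of general matrices. The first is essentially the efficient block projection of \cite{EGGSV07}, combined with the displacement rank technique of \cite{KKM79}. Since approximation is allowed, the proof is short.

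\begin{lemma}\label{lem:krylov}
If $A\in\C^{M\times M}$ is invertible, then for every $\eps>0$
\[
\cost_\eps(A^{-1})\lesssim M^{1/2}\cost(A)+M^{3/2}\log(2M).
\]
\end{lemma}

\begin{proof}
Pad $A$ with an identity so that $M=l^2$. Let the columns of $Y\in\R^{M\times l}$ be the indicator vectors of $l$ disjoint groups of $l$ indices, and put $\mathcal K(A)=[Y,AY,\dots,A^{l-1}Y]$. For a diagonal matrix $\Delta$ with distinct entries, $\mathcal K(\Delta)$ is a permuted direct sum of Vandermonde matrices, so it is invertible. Its determinant is the leading coefficient of the polynomials $\det\mathcal K(A+z\Delta)$ and $\det\mathcal K(A^T+z\Delta)$. After an arbitrarily small diagonal perturbation of $A$, we may thus assume that $\mathcal K(A)$ and $\mathcal K(A^T)$ are invertible.

Let $\mathcal K_1=\mathcal K(A^T)^T$, and let $\mathcal K_2$ be $\mathcal K(A)$ with its block columns in reverse order. Both have cost $O(l\cost(A))$, the second by Horner's rule. The matrix $T=\mathcal K_1A\mathcal K_2$ is block Toeplitz, and $A^{-1}=\mathcal K_2T^{-1}\mathcal K_1$.

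Let $Z_\pm$ be the block down-shift with $\pm I$ in the upper right block. Then $Z_+T-TZ_-$ vanishes outside one block row and one block column. Hence $T^{-1}Z_+-Z_-T^{-1}=G_1G_2$, where $G_1$ has $2l$ columns. Since $Z_\pm^l=\pm I$, a telescoping sum gives
\[
2T^{-1}=\sum_{j=0}^{l-1}Z_-^jG_1\,G_2Z_+^{l-1-j}.
\]
This is a product of two block Toeplitz matrices, each made of $2l^2$ scalar Toeplitz matrices of order $l$. Its cost is $O(l^3\log(2l))$.
\end{proof}

The second lemma combines polynomial approximation with deflation, as is common in practice (see, e.g., \cite{EHJM25}). Storing $r$ singular vectors would cost $Mr$. We reduce this to $r^2$ by generating them from $r$ coordinates, chosen by the maximal volume principle of \cite{GTZ97}.

\begin{lemma}\label{lem:deflation}
Let $A\in\C^{M\times M}$ with $\|A\|_2\le1$ and $\|A^{-1}\|_2\le\kappa$. Let $r$ singular values of $A$ be smaller than $\delta\in(0,1)$. Then, for $\eps\in(0,1/2)$,
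\[
\cost_\eps(A^{-1})\lesssim\delta^{-1}\log(M\kappa/\eps)\cost(A)+r^2 .
\]
\end{lemma}

\begin{proof}
Put $Q=A^*A$ and $\eps'=\eps/(4M^2\kappa^2)$. A scaled Chebyshev polynomial $f$ of degree $O(\delta^{-1}\log(1/\eps'))$ satisfies $f(0)=1$, $|f|\le1$ on $[0,1]$, and $|f|\le\eps'$ on $[\delta^2,1]$. With the polynomial $g(x)=(1-f(x)^2)/x$,
\[
A^{-1}=\big(g(Q)+f(Q)Q^{-1}f(Q)\big)A^* .
\]
Let the columns of $Y\in\C^{M\times r}$ be orthonormal eigenvectors of $Q$ for the eigenvalues below $\delta^2$. Let $Y_0$ be an $r\times r$ submatrix of $Y$ with maximal $|\det Y_0|$. By Cramer's rule, the entries of $YY_0^{-1}$ are bounded by $1$, so $\|Y_0^{-1}\|_2\le M$.

Let $X\in\C^{M\times M}$ equal $Y_0^{-*}(Y^*Q^{-1}Y)Y_0^{-1}$ on the rows and columns with the row indices of $Y_0$, and let it vanish elsewhere. Then $Y^*(X-Q^{-1})Y=0$ and $\|X-Q^{-1}\|_2\le2M^2\kappa^2$. Since $\|f(Q)(I-YY^*)\|_2\le\eps'$, we get
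\[
\|f(Q)(X-Q^{-1})f(Q)\|_2\le4M^2\kappa^2\eps'=\eps .
\]
The matrix $(g(Q)+f(Q)Xf(Q))A^*$ is the required approximant.
\end{proof}

The third lemma counts small singular values on average. It is a version of the weak-$L^1$ bound for boundary values of Herglotz functions, cf.\ \cite{AENSS06}. Resolvent bounds for the Helmholtz equation at most frequencies appear in \cite{LSW21}.

\begin{lemma}\label{lem:count}
Let $A(z)\in\C^{M\times M}$ be holomorphic for $\Im z>0$ and continuous up to $[0,1]$. Assume that $\Re(A(z)x,x)\ge0$ for all $x$, and that $A(i)$ is invertible. Let $r(t,\delta)$ be the number of singular values of $A(t)$ that are at most $\delta$. Then
\[
\int_0^1r(t,\delta)\,dt\le8\pi M\delta\,\|A(i)^{-1}\|_2 .
\]
\end{lemma}

\begin{proof}
Let $X=(I+A/\delta)^{-1}$. For $y=Xx$ we have $\Re(Xx,x)=\Re(y,y+Ay/\delta)\ge\|Xx\|^2$. So the harmonic function $h=\Re\tr X$ is at least the squared Frobenius norm of $X$. The matrix $X(t)$ has at least $r(t,\delta)$ singular values $\ge1/2$, hence $r(t,\delta)\le4h(t)$. Since $h\ge0$, Poisson's formula gives $\int_0^1h(t)\,dt\le2\pi h(i)$. At $z=i$ we have $X=\delta A^{-1}(I+\delta A^{-1})^{-1}$, and the last factor is a contraction. So $h(i)\le M\delta\|A(i)^{-1}\|_2$.
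\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polygon}]
Let $E,B,S$ be as in Theorem~\ref{th:schur}, and let $\widetilde S$ be the approximation of $S$ from part (ii). Note that
\begin{equation}\label{eq:resolvent}
(I-U)B=I-UEE^*B .
\end{equation}
We first construct a fast matrix $X$ with $SX\equiv I$.

\emph{Step 1: case (a).} With $Z'$ from Theorem~\ref{th:reduction}(ii), \eqref{eq:resolvent} gives
\begin{equation}\label{eq:leftinverse}
(I+E^*Z'UE)\,S=I+E^*\big(Z'(I-U)-I\big)BUE\equiv I .
\end{equation}
Hence $\|x\|\le CK^C\|\widetilde Sx\|$ on a subspace of codimension at most $Cp^C$. So at most $Cp^C$ singular values of $\widetilde S$ lie below $cK^{-C}$. Replacing them with $1$ gives a matrix $\widehat S\equiv S$ with tame inverse and cost at most $CK^{2/3}p^C$. By Lemma~\ref{lem:krylov}, $X=\widehat S^{-1}$ is fast, because $K^{1/3}\cdot K^{2/3}=K$.

\emph{Step 2: case (b).} Define $B(z)$ and $S(z)$ with $U(z)$ in place of $U$. By \eqref{eq:contraction} and Theorem~\ref{th:schur}, they are holomorphic for $\Im z>0$ and continuous up to $[0,1]$. For $x\in\C^M$ put $g=BUEx$ and $y=E^*g$. Then $g=U(g+E(x-y))$, so
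\[
\|g\|^2\le\|g\|^2+2\Re(y,x-y)+\|x-y\|^2=\|g\|^2+\|x\|^2-\|y\|^2 .
\]
Thus $\|I-S(z)\|_2\le1$, and $\Re(S(z)x,x)\ge0$. The identity in \eqref{eq:leftinverse} with $Z'=(I-U(i))^{-1}$, together with \eqref{eq:contraction}, gives $\|S(i)^{-1}\|_2\lesssim1$.

Apply Lemma~\ref{lem:count} and Markov's inequality with $\delta=K^{-1}$ and with $\delta=K^{-1/3}$. For $t\in[0,1]$ outside a set of measure at most $K^{-1/6}$, the matrix $S(t)$ has no singular value below $K^{-1}$, and at most $CMK^{-1/6}\le CK^{1/2}L^C$ singular values below $K^{-1/3}$. The excluded values $K+t$ form the set $\mathcal E$. For the others, Lemma~\ref{lem:deflation} applied to $\widetilde S/3$ shows that $X=\widetilde S^{-1}$ is fast, with cost at most $C(K^{1/3}\cdot K^{2/3}+K)L^C$.

\emph{Step 3: a parametrix for $\W$.} The operator $Z=B+BUEXE^*B$ is fast, and by \eqref{eq:resolvent}
\[
(I-U)Z=I+UE(SX-I)E^*B\equiv I .
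\]
Theorem~\ref{th:reduction}(i) now gives, for $C_*$ large, a tame matrix $\mathbf P$ with
\[
\W\mathbf P=I+\mathbf R+\mathbf E,\qquad\cost(\mathbf P)\le CKp^C,\qquad\operatorname{rank}\mathbf R\le Cp^C,\qquad\|\mathbf E\|_2\le\tfrac12 .
\]

\emph{Step 4: arbitrary accuracy.} Multiplying by $\W^{-1}$ on the left and by $(I+\mathbf E)^{-1}$ on the right, we find
\[
\W^{-1}=\mathbf P(I+\mathbf E)^{-1}-\W^{-1}\mathbf R(I+\mathbf E)^{-1}.
\]
The last term has rank at most $Cp^C$ and is stored exactly. In $\mathbf E=\W\mathbf P-I-\mathbf R$, replace $\W$ with the approximation of Proposition~\ref{prop:forward} of accuracy $c\eps K^{-C}$. Then replace $(I+\mathbf E)^{-1}$ with $O(\log(K/\eps))$ terms of the Neumann series. This changes the first term by at most $\eps$ and gives the stated cost.
\end{proof}

\section{Polyhedra}\label{sec:polyhedra}

For Theorem~\ref{th:polyhedron} we apply Lemmas~\ref{lem:deflation} and \ref{lem:count} to the Galerkin matrix itself. This requires an almost sharp upper bound for $W$.

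\begin{lemma}\label{lem:norm}
Let $d\in\{2,3\}$. For $\phi,\psi\in H^1(\Gamma)$, with norms in $L^2(\Gamma)$,
\[
|\langle W\phi,\psi\rangle|\lesssim k^{-1}\|\nabla_\Gamma\phi\|\,\|\nabla_\Gamma\psi\|+k\log k\,\|\phi\|\,\|\psi\| .
\]
\end{lemma}

\begin{proof}
Let $a(\xi)$ and $b(\xi)$ be the Fourier transforms of the measures $\phi\,\nn\,ds$ and $\psi\,\nn\,ds$, taken at $\xi$ and $-\xi$. Since $\Gamma$ is closed, \eqref{eq:maue} becomes
\[
\langle W\phi,\psi\rangle=(2\pi)^{-d}\int_{\R^d}\frac{(\xi\times a)\cdot(\xi\times b)-k^2a\cdot b}{|\xi|^2-k^2-i0}\,d\xi ,
\]
where $\xi\times a$ and $\xi\times b$ are, up to factors $\pm i$, the transforms of the surface curls. For $f\in L^2$ on a flat face, the transform of $f\,ds$ depends only on the tangential part $\xi'$ of $\xi$. Plancherel's theorem therefore gives
\begin{equation}\label{eq:face}
\int_{\R^d}\frac{|\widehat{f\,ds}|^2}{|\xi|^2+k^2}\,d\xi\lesssim k^{-1}\|f\|^2,\qquad\int_{|\xi|=r}|\xi\cdot\nn|^2\,|\widehat{f\,ds}|^2\,dS\lesssim r^2\|f\|^2 .
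\end{equation}
For the second bound we used $dS=r\,|\xi\cdot\nn|^{-1}d\xi'$.

The first bound, summed over the faces, takes care of the region $|\xi|>2k$. For $|\xi|<2k$, write the integrand as
\[
a\cdot b-\frac{(\xi\cdot a)(\xi\cdot b)}{|\xi|^2-k^2-i0}.
\]
The term $a\cdot b$ contributes $O(k\|\phi\|\|\psi\|)$, again by the first bound. For the other term, normalize $\|\phi\|=\|\psi\|=1$ and put
\[
g(r)=(r+k)^{-1}\int_{|\xi|=r}(\xi\cdot a)(\xi\cdot b)\,dS .
\]
On $[0,2k]$ we have $|g|\lesssim k$ by \eqref{eq:face}. We also have $|g'|\lesssim k^d$, since $a$, $b$, and their gradients are bounded. Splitting the integral at $|r-k|=k^{-d}$ gives
\[
\Big|\int_0^{2k}\frac{g(r)}{r-k-i0}\,dr\Big|\lesssim k\log k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polyhedron}]
Put $\kappa=K(1+z)$ and $A(z)=i\kappa^{-1}\W(\kappa)$. This matrix is holomorphic for $\Im z>0$ and continuous up to $[0,1]$. Let $\Im z>0$, $\phi=\sum_jx_j\psi_j$, and let $u$ be the double layer potential of $\phi$ with wavenumber $\kappa$. With norms in $L^2(\R^d\setminus\Gamma)$, Green's formula gives $(\W(\kappa)\mathbf x,\mathbf x)=\|\nabla u\|^2-\kappa^2\|u\|^2$. Hence
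\[
\Re(A(z)\mathbf x,\mathbf x)=\Im\kappa\,\big(|\kappa|^{-2}\|\nabla u\|^2+\|u\|^2\big)\ge0 .
\]
At $z=i$, the right-hand side is $\gtrsim\|\phi\|_{L^2(\Gamma)}^2$ by the multiplicative trace inequality. So \eqref{eq:basis} gives $\|A(i)^{-1}\|_2\le Cp^C$.

Let $\delta=(\vartheta^2/N)^{1/3}$. By Lemma~\ref{lem:count} and Markov's inequality, the following holds for $t\in[0,1]$ outside a set of measure at most $\vartheta$. The matrix $A(t)$ has no singular value below $c\vartheta/(Np^C)$, and at most $Cp^CN\delta/\vartheta$ singular values below $\delta$. The first property gives the bound on $\|\W^{-1}\|_2$.

By Lemma~\ref{lem:norm} and the inverse estimate $\|\nabla_\Gamma\phi\|\lesssim p^2K\|\phi\|$, we have $\|A(t)\|_2\le Cp^C\log K$. Use Proposition~\ref{prop:forward} to approximate $A(t)$ to accuracy $c\eps\vartheta^2/(Np)^C$. This changes the inverse by at most $\eps/2$ and each singular value by at most half its size. After normalizing, we apply Lemma~\ref{lem:deflation} and obtain
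\[
\cost_\eps(\W^{-1})\le C\Big(\frac N\delta+\frac{N^2\delta^2}{\vartheta^2}\Big)\Big(p\log\frac N{\vartheta\eps}\Big)^C .
\]
Both terms in the first bracket equal $\vartheta^{-2/3}N^{4/3}$.
\end{proof}

\end{document}
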